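\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Complexes of every type from Brown--Gitler spectra]{Complexes of every type constructed from Brown--Gitler spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Balderrama, Barhite, Kuhn and Larson found families of type 2 complexes by deciding when the fiber of a Dyer--Lashof map between dual Brown--Gitler spectra has $A(1)$--free cohomology. We extend their theorem to all heights. The same maps, acting on retracts of $h$--fold smash products of these spectra, have fibers with $A(h)$--free cohomology under exactly the same numerical conditions, and these fibers have type $h+1$.

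We also compute the type of every summand in the Schur algebra splitting of such a smash product. At each prime $p$ this leads to spectra with $A(n)$--free cohomology and $p^{O(n^3)}$ cells, whose width is within a factor $p/(p-1)$ of the least possible.
\end{abstract}

\maketitle

\section{Introduction}

A finite $p$--local spectrum has type $n$ if $K(n)$ is the first Morava $K$--theory that does not vanish on it. Every type occurs, but concrete examples are scarce. The periodicity theorem \cite{hs} produces them as cofibers of self maps which it does not exhibit. Smith--Toda complexes have recently been pushed to greater heights, though only at suitable primes \cite{angeltveit, openai}. The constructions of Mitchell \cite{mitchell} and J.~Smith \cite[Appendix C]{ravenel} work at every prime and give cohomology that is free over the subalgebra $A(n)$ of the Steenrod algebra, but their number of cells is doubly exponential in $n$.

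Balderrama, Barhite, Kuhn and Larson \cite{bbkl} obtained type 2 complexes at the prime 2 in a different way, as fibers of maps $f(n,m): T(m) \ra T(n)$ between dual Brown--Gitler spectra. Two such spectra have $K(2)$--cohomology of different ranks unless one is a suspension of the other \cite[Cor.~4.9]{bbkl}, so the method appears to stop at type 2.

We show that it continues to all heights. We smash these maps with a fixed product of Brown--Gitler spectra and pass to retracts. The criterion of \cite{bbkl} then holds unchanged at every height. The retracts themselves include $A(n)$--free complexes which, for large $n$, are far smaller than those of Mitchell and Smith.

\section{Main Results}

\subsection{Background}

The prime is 2 unless stated otherwise, and $A$ is the Steenrod algebra. We write $\alpha_2(n)$ for the sum of the binary digits of $n$ and $\nu_2(n)$ for its 2--adic valuation. We set $\binom{b}{a}=0$ unless $0 \leq a \leq b$.

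Let $P^s_t \in A$ be the Milnor basis element dual to $\xi_t^{2^s}$, and let $Q_n = P^0_{n+1}$. For $s<t$ the square of $P^s_t$ is zero. By the theorem of Adams and Margolis \cite{am, mw}, a finite $A(n)$--module is free if and only if it is $P^s_t$--acyclic for all $s<t$ with $s+t \leq n+1$. For a finite spectrum $X$, the Atiyah--Hirzebruch spectral sequence (the Bockstein spectral sequence if $n=0$) gives
\begin{equation} \label{ahss}
\dim_{K(n)^*} K(n)^*(X) \leq \dim H(H^*(X);Q_n).
\end{equation}

Let $J(n) = H^*(T(n))$. A map from an unstable module to $J(n)$ is determined by its effect in degree $n$. The sum $J(\star)$ of the $J(n)$ is the algebra $\F_2[x_0,x_1,\dots]$, where $x_a \in J(2^a)$ has degree 1, $Sq^1x_{a+1} = x_a^2$ and $Sq^1x_0=0$ \cite[Thm.~2.4.7]{schwartz}. Elements of $J(n)$ are said to have \emph{weight} $n$.

Let $P = \Sigma^\infty \mathbb RP^\infty$, with cohomology $(u) \subset \F_2[u]$, and let $\tau: P \ra S$ be the Kahn--Priddy map. There is a map $q(n,m): T(m) \ra T(n) \sm P$ such that $q(n,m)^*$ is nonzero on each monomial of degree $m$, and $f(n,m)$ is defined as $(1 \sm \tau) \circ q(n,m)$ \cite{kuhn dl, bbkl}. Any choice of $q(n,m)$ will do.

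In \S\ref{splitting sec} we attach a finite spectrum $T_\lambda$ to each partition $\lambda = (\lambda_1,\dots,\lambda_k)$. It is a retract of $T(\omega_1) \sm \dots \sm T(\omega_k)$ for every weight $\omega$ of the simple $GL_k$--module with highest weight $\lambda$. In particular $T_{(n)} = T(n)$.

Fix integers $N \geq h \geq 1$, and put
$$ \kappa_i = (h-i)2^N - 2^h + 2^i, \quad Y = T(\kappa_1) \sm \dots \sm T(\kappa_{h-1}), \quad c = 2^{h-1}h.$$
For $0 \leq n < 2^{N-h+1}$ define
$$ \lambda(n) = (\kappa_1 + 2^{h-1}n, \dots, \kappa_h + 2^{h-1}n), \qquad T_h(n) = T_{\lambda(n)}.$$
We omit $N$ from the notation. It can be as large as we like, and $n$ and $m$ always lie in the range just given. In \S\ref{maps sec} we specify $T_h(n)$ as a retract of $Y \sm T(cn)$. Let $f_h(n,m)$ be the composite
$$ T_h(m) \ra Y \sm T(cm) \xra{1 \sm f(cn,cm)} Y \sm T(cn) \ra T_h(n),$$
and let $X_h(n,m)$ be its fiber. Writing $J_h(n) = H^*(T_h(n))$, we have an extension
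\begin{equation} \label{ses}
0 \ra J_h(m) \ra H^*(X_h(n,m)) \ra \Sigma^{-1}J_h(n) \ra 0.
\end{equation}
For $h=1$ we get $Y=S$, $T_1(n) = T(n)$ and $f_1(n,m) = f(n,m)$.

\subsection{The main theorem and consequences}

The case $h=1$ of our main theorem is \cite[Thm.~2.1 and Thm.~2.8(a),(c)]{bbkl}.

\begin{thm} \label{main thm} Let $h \geq 1$.

\noindent (a) For even $n$ and $m$, the following are equivalent.
\begin{itemize}
\item[(i)] $H^*(X_h(n,m))$ is $Q_h$--acyclic.
\item[(ii)] $H^*(X_h(n,m))$ is free over $A(h)$.
\item[(iii)] $\alpha_2(m) = \alpha_2(n)+1$, $\nu_2(m) = \nu_2(n)$, and $\binom{m-n-2}{n}$ is odd.
\end{itemize}

\noindent (b) For odd $n$ and $m$, each of (i) and (ii) is equivalent to condition (iii) for the pair $(n-1,m-1)$.

\noindent (c) If $m-n$ is odd, then (i) and (ii) fail.

\noindent (d) Whenever (i) holds, $T_h(n)$ and $T_h(m)$ have type $h$, and $X_h(n,m)$ has type $h+1$.
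\end{thm}

\begin{cor} Suppose that (i) holds. Then $f_h(n,m)$ is an $L_h$--equivalence. If $M$ is an $A$--module induced from $A(h)$, the connecting map of (\ref{ses}),
$$\Ext_A^{s,t}(M,J_h(n)) \ra \Ext_A^{s+1,t+1}(M,J_h(m)),$$
is bijective for $s>0$ and onto for $s=0$.
\end{cor}
\begin{proof} The fiber is $K(i)$--acyclic for $i \leq h$, and free $A(h)$--modules are injective.
\end{proof}

\begin{cor} For even $n>0$, $L_hT_h(n) \simeq L_hT_h(2^{\nu_2(n)})$.
\end{cor}
\begin{proof} If $l$ is even and $0<l<2^j$, then $(l,l+2^j)$ satisfies (iii). Remove the leading binary digits of $n$ one at a time.
\end{proof}

\begin{ex} \label{384 ex} Take $h=2$, $N=4$ and $(n,m) = (2,6)$. The map
$$1 \sm f(8,24): T(14) \sm T(24) \ra T(14) \sm T(8)$$
induces a $K(2)$--equivalence from a retract with 320 cells to a retract with 64 cells. The fiber has type 3, and its cohomology is $A(2)$--free of rank 6. The cells are counted in \S\ref{levels sec}.
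\end{ex}

Next we give the type of every $T_\lambda$. Let $\sigma_r(\lambda)$ be the sum of the least nonnegative residues modulo $2^r$ of the \emph{gaps} $\lambda_1-\lambda_2, \dots, \lambda_{k-1}-\lambda_k, \lambda_k$.

\begin{thm} \label{type thm} (a) $T_\lambda$ is noncontractible if and only if $\sigma_r(\lambda) \leq (r-1)2^r+1$ for all $r \geq 1$.

\noindent (b) In that case its type is the least $n \geq 0$ such that $\sigma_r(\lambda) \leq n2^r+1$ for all $r \geq 1$. If $n \geq 1$, its cohomology is free over $A(n-1)$.
\end{thm}

Our last theorem holds at all primes. The \emph{width} of a finite graded vector space is its top degree minus its bottom degree, and the width of a spectrum is that of its mod $p$ cohomology.

\begin{thm} \label{small thm} For every prime $p$ and every $n \geq 0$, some $(n+1)$--fold smash product of dual Brown--Gitler spectra has a retract $Z(n)$ with these properties.
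\begin{itemize}
\item[(a)] $Z(n)$ has type $n+1$, and $H^*(Z(n))$ is free over $A(n)$.
\item[(b)] Up to a shift, $H^*(Z(n))$ has the Poincar\'e series of $A(0) \otimes \dots \otimes A(n)$. Its dimension is $2^{\binom{n+3}{3}}$ for $p=2$, and $2^{\binom{n+2}{2}}p^{\binom{n+2}{3}}$ for odd $p$.
\item[(c)] The width of $Z(n)$ is less than $p/(p-1)$ times the width of $A(n)$.
\end{itemize}
\end{thm}

\begin{rem} A nonzero free $A(n)$--module is at least as wide as $A(n)$, so (c) is optimal up to the factor $p/(p-1)$. We know of no earlier $A(n)$--free spectra with $p^{O(n^3)}$ cells. The evident lower bound is $\dim A(n) = p^{n^2/2 + O(n)}$, and we have not been able to decide whether $p^{O(n^2)}$ cells suffice.
\end{rem}

\subsection{First steps in the proof of Theorem \ref{main thm}} \label{first steps sec}

The fiber $\tilde P$ of $\tau$ has cohomology with basis $u^{-1}, u, u^2, \dots$. By construction $f_h(n,m) = (1 \sm \tau) \circ q_h$, where $q_h: T_h(m) \ra T_h(n) \sm P$ is induced by $1 \sm q(cn,cm)$. Comparing fibration sequences shows that $H^*(X_h(n,m))$ is the pushout of
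$$ J_h(m) \xleftarrow{\ q_h^*\ } J_h(n) \otimes (u) \ra J_h(n) \otimes H^*(\tilde P).$$
As a vector space it is $J_h(m) \oplus (J_h(n) \otimes u^{-1})$.

To compute in this module we use a closed formula for $q(n,m)^*$. Let $\phi$ be the ring endomorphism of $J(\star)$ with $\phi(x_a) = x_0 + \dots + x_a$, and let $\bar x = \sum_{a \geq 0} x_a \in \prod_n J(n)$.

\begin{lem} \label{q lem} $q(n,m)^*(z \otimes u^i)$ is the weight $m$ component of $\phi(z)\bar x^i$.
\end{lem}
\begin{proof} The total square commutes with $\phi$ and sends $\bar x$ to $\bar x + \bar x^2$, so the formula is $A$--linear. Let $z \otimes u^i$ be a monomial of degree $m$. Setting $x_a = 0$ for $a>0$ shows that $x_0^m$ has coefficient 1 in $\phi(z)\bar x^i$. Thus the two maps agree in degree $m$.
\end{proof}

\subsection{Organization of the rest of the paper}
The spectra $T_\lambda$ are constructed in \S\ref{splitting sec}. In \S\ref{K sec} we study their Margolis homology and prove Theorem \ref{type thm}. The proof of Theorem \ref{main thm} has two parts: \S\ref{part 1} accounts for the conditions on $\alpha_2$ and $\nu_2$, and \S\ref{part 2} for the binomial coefficient. Theorem \ref{small thm} is proved in \S\ref{small sec}.

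\subsection{Sources}
The maps $f(n,m)$ are due to Kuhn \cite{kuhn dl}, and the first infinite family at height one to Thomas \cite{thomas}. The interlacing condition in \S\ref{part 2} and its translation into a binomial coefficient come from \cite{bbkl}. Raising the type by means of Steinberg modules and staircase partitions is the idea of Mitchell and Smith; see also \cite{kl}. Viewing $J(\star)$ through representations of general linear groups is in the spirit of \cite{genrep}. Lemma \ref{coin lem} is a variant of results of Donkin and Geranios \cite{dg} on tensor products of symmetric powers.

\section{Splitting smash products of the $T(n)$} \label{splitting sec}

\subsection{Polynomial representations}

In this subsection $p$ is any prime. Let $G$ be the group scheme $GL_k$ over $\F_p$, with natural module $E$. All $G$--modules are polynomial, and finite dimensional in each polynomial degree; see \cite{green, jantzen}. We write $L(\lambda)$ for the simple modules, $[M:L(\lambda)]$ for composition multiplicities, $M^{(a)}$ for Frobenius twists, and $s_\lambda$ for Schur functions. When $M$ has an internal grading, multiplicities may be read as Poincar\'e series. Let $\one = (1,\dots,1)$ and $\rho_i = (i,i-1,\dots,1,0,\dots,0)$.

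Expanding the gaps of $\lambda$ in base $p$ gives $\lambda = \sum_a p^a\lambda^a$, where the \emph{digits} $\lambda^a$ are partitions with gaps less than $p$. Write $\lambda = \lambda^{<r} + p^r\lambda^{\geq r}$ with $\lambda^{<r} = \sum_{a<r}p^a\lambda^a$. Let $\sigma_r(\lambda)$ be the first entry of $\lambda^{<r}$; for $p=2$ this is the earlier definition. Steinberg's tensor product theorem says that $L(\lambda) = \bigotimes_a L(\lambda^a)^{(a)}$.

We say that $M$ \emph{splits at} $\lambda$ if it is the direct sum of copies of $L(\lambda)$, forming the \emph{isotypic summand}, and a module with no composition factor $L(\lambda)$. Such a decomposition is unique.

\begin{lem} \label{carry lem} Let $M$ and $M'$ be $G$--modules, and suppose that all entries of all weights of $M$ are at most $b$.

\noindent (a) If $[M \otimes M'^{(r)}:L(\lambda)] \neq 0$, then $\sigma_r(\lambda) \leq b$.

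\noindent (b) If $b < \sigma_r(\lambda) + p^r$, or if $\lambda^{\geq r}=0$, then
$$[M \otimes M'^{(r)}:L(\lambda)] = [M:L(\lambda^{<r})]\,[M':L(\lambda^{\geq r})].$$
If in addition $M$ splits at $\lambda^{<r}$ and $M'$ splits at $\lambda^{\geq r}$, then $M \otimes M'^{(r)}$ splits at $\lambda$, and its isotypic summand is the tensor product of the two isotypic summands.
\end{lem}
\begin{proof} Let $L(\mu)$ be a composition factor of $M$. Then
$$L(\mu) \otimes M'^{(r)} = L(\mu^{<r}) \otimes (L(\mu^{\geq r}) \otimes M')^{(r)},$$
which can involve $L(\lambda)$ only if $\mu^{<r} = \lambda^{<r}$. In that case $b \geq \mu_1 = \sigma_r(\lambda) + p^r\mu_1^{\geq r}$. This proves (a). Either hypothesis in (b) forces $\mu^{\geq r} = 0$, which gives the formula. The formula shows that the tensor product of the isotypic summands contains every occurrence of $L(\lambda)$.
\end{proof}

\begin{lem} \label{block lem} Every $G$--module $M$ splits at $\lambda$ in the following cases.

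\noindent (a) $\lambda = (p-1)\rho_i$. Here $L(\lambda)$ has character $s_\lambda$, and $[M:L(\lambda)]$ is the coefficient of $s_\lambda$ in the character of $M$.

\noindent (b) $\lambda = (p^r-1)\rho_{k-1} + j\one$ with $0 \leq j<p^r$.
\end{lem}
\begin{proof} In (a), no hook length of $\lambda$ is divisible by $p$, so $\lambda$ is a $p$--core. Partitions in one block of a Schur algebra have the same $p$--core \cite{donkin}. Hence $\lambda$ is alone in its block. Since $L(\lambda)$ has no self-extensions, the assertions follow.

In (b), $L(\lambda)$ is a Steinberg module tensored with a character, so it is projective over the Frobenius kernel $G_r$ \cite[II.10.2]{jantzen}. Thus
$$\Ext^1_G(L(\lambda),L(\mu)) = H^1(G/G_r, \Hom_{G_r}(L(\lambda),L(\mu))).$$
Let $\mu$ be a partition of the same size as $\lambda$. The coefficient module vanishes unless $\mu^{<r} = \lambda$, that is, unless $\mu = \lambda$, and then it is trivial. So the $\Ext$ group is always zero. By duality the same holds with the arguments reversed.
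\end{proof}

Let $p=2$, and let $V$ be a graded vector space. The dual Cauchy identity and Lemma \ref{block lem}(a) give an equality of characters of $GL(V)$,
\begin{equation} \label{cauchy}
[\Lambda(V \otimes E):L(\rho_i)] = s_{\rho_i}(V).
\end{equation}
If $\dim V = i$, then $s_{\rho_i}(V) = \det V \cdot s_{\rho_{i-1}}(V)$. Note also that the weights of $\Lambda(V \otimes E)$ have entries at most $\dim V$.

\subsection{Geometric realization} \label{realization sec}

Return to $p=2$. Let $B = J(\star)^{\otimes k} = \F_2[x_{a,i}]$, where $1 \leq i \leq k$ labels the tensor factor. Let $G$ act on $B$ by algebra automorphisms, with
$$ g \cdot x_{a,i} = \sum_l g_{li}^{2^a}x_{a,l}.$$
The weight space $B_\omega$ is the cohomology of $T(\omega) = T(\omega_1) \sm \dots \sm T(\omega_k)$. The Schur algebra $\mathcal S$ acts on $B$ through the coefficients of the monomials in the $g_{li}$. Let $1_\omega \in \mathcal S$ be the weight idempotents.

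\begin{prop} Each element of $1_{\omega'}\mathcal S1_\omega$ acts by a homomorphism induced by a map $T(\omega') \ra T(\omega)$.
\end{prop}
\begin{proof} Make $J(\star)$ a Hopf algebra with the $x_a$ primitive. The action of $g$ consists of three steps: apply iterated coproducts $x_{a,i} \mapsto \sum_l x_{a,(l,i)}$, multiply the weight $w$ part of the factor $(l,i)$ by $g_{li}^w$, and multiply together the factors with the same $l$. Hence the coefficient of $\prod g_{li}^{w_{li}}$ is a composite
$$ \textstyle \bigotimes_i J(\sum_l w_{li}) \ra \bigotimes_{l,i} J(w_{li}) \ra \bigotimes_l J(\sum_i w_{li}),$$
and it suffices to realize the components of the product and the coproduct.

Let $D_n$ be the $n$th Snaith summand of $\Omega^2S^3$. The Hopf algebra $H_*(\Omega^2S^3)$ is polynomial on primitive classes of weight $2^a$ and degree $2^{a+1}-1$ \cite[III]{clm}. The multiplication and the diagonal of $\Omega^2S^3$ give maps $D_i \sm D_j \ra D_{i+j}$ and $D_{i+j} \ra D_i \sm D_j$ which realize its product and coproduct.

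Now $T(n)$ is the $2n$--dual of $D_n$ \cite{bp, hk}. The resulting product $J(i) \otimes J(j) \ra J(i+j)$ is nonzero in degree $i+j$, so it is the usual one. The generator of weight $2^a$ corresponds to $x_a$, the only class of degree 1 in $J(2^a)$. So the coproduct is also the one we want.
\end{proof}

Let $\bar e$ be a rank one idempotent endomorphism of a weight space $L(\lambda)_\omega$. The map $1_\omega\mathcal S1_\omega \ra \prod_\mu \End(L(\mu)_\omega)$ is onto with nilpotent kernel. So $\bar e$ lifts to an idempotent $e$ which annihilates all other simple modules, and then $\dim eM = [M:L(\lambda)]$ for all $M$.

Realize $e$ by a self map of $T(\omega)$. This spectrum is a sphere or has a finite ring of self maps, so we may take the self map to be idempotent. Define $T_\lambda$ to be the corresponding retract. Then $H^*(T_\lambda) = eB$. For another choice $e'$, possibly with another $\omega$, the projective modules $\mathcal Se$ and $\mathcal Se'$ are isomorphic, and the proposition gives an equivalence between the two retracts. Decomposing $1_\omega$ shows that every $T(\omega)$ is a wedge of spectra $T_\lambda$.

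\subsection{The retracts $T_h(n)$} \label{maps sec}

Let $k=h$. The gaps of $\lambda(n)$ are $2^N-2^i$ for $1 \leq i<h$, followed by $2^{h-1}n$. We list its digits, and choose a weight $\omega^a$ of each $L(\lambda^a)$.
\begin{itemize}
\item If $2^a$ occurs in the binary expansion of $2^{h-1}n$, then $\lambda^a = \rho_h$. We put $\omega^a = (h-1,\dots,2,1,h)$.
\item For the other $a<N$ we have $\lambda^a = \rho_{\min(a,h-1)}$, and for $a \geq N$ we have $\lambda^a=0$. In these cases we put $\omega^a = \lambda^a$.
\end{itemize}
Each $\omega^a$ is a permutation of the highest weight, so its weight space is a line. Moreover $\sum 2^a\omega^a = (\kappa_1,\dots,\kappa_{h-1},cn)$.

Take $\bar e$ to be the tensor product of the projections onto these lines, and let $e_n$ be any lift as above. This presents $T_h(n)$ as a retract of $Y \sm T(cn)$, and completes the definition of $f_h(n,m)$.

\section{The Morava $K$--theory of $T_\lambda$} \label{K sec}

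\subsection{The length filtration} \label{levels sec}

For $0 \leq j \leq a$ let $y_{a,j,i} = x_{a-j,i}^{2^j}$. We call $a$ the \emph{level}, $j$ the \emph{exponent} and $i$ the \emph{row} of this element. The squarefree monomials in the $y_{a,j,i}$ form a basis of $B$, and $y_{a,j,i}^2 = y_{a+1,j+1,i}$.

The \emph{length filtration} has as its $d$th stage the span of the products of at most $d$ of these elements. It is $G$--stable, and
$$ \gr B = \bigotimes_{a \geq 0} \Lambda(F_a \otimes E)^{(a)},$$
where $F_a$ has one basis element of degree $2^j$ for each $0 \leq j \leq a$.

For instance, the two partitions in Example \ref{384 ex} have digits $\rho_0,\rho_1,\rho_2,\rho_1$ and $\rho_0,\rho_1,\rho_2,\rho_2$. Lemma \ref{carry lem}(b) and (\ref{cauchy}) give the dimensions $1 \cdot 2 \cdot 8 \cdot 4 = 64$ and $1 \cdot 2 \cdot 8 \cdot 20 = 320$.

\subsection{Margolis homology} \label{margolis sec}

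Fix $s<t$ and put $\ell = s+t-1$. Let $R_i$ be the Milnor basis element dual to $\xi_t^i$, so that $P^s_t = R_{2^s}$. The operation $\sum_i R_i$ is multiplicative. It sends $x_a$ to $x_a + x_{a-t}^{2^t}$, where the last term is absent if $a<t$.

Let $B_s \subset B$ be the subring of $2^s$th powers. The \emph{residue filtration} of $B$ has as its $d$th stage the $B_s$--span of the polynomials of degree at most $d$. It is $G$--stable, with associated graded algebra $B_s \otimes B/(x_{a,i}^{2^s})$. For $0<i<2^s$, the operation $R_i$ is $B_s$--linear and lowers this filtration, because $t>s$. If $z$ has degree $d$, then in
$$ P^s_t(b^{2^s}z) = (Q_{t-1}b)^{2^s}z + b^{2^s}P^s_t(z)$$
the last term has filtration less than $d$. So on the associated graded algebra, $P^s_t$ acts only on the factor $B_s \cong B$, where it acts as $Q_{t-1}$.

Let $W(s,t)$ be the homology of this differential. For $s=0$ the filtration is trivial, and $W(0,t) = H(B;Q_{t-1})$. In general, $eB$ is $P^s_t$--acyclic if $eW(s,t)=0$.

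We use two results from \cite[Props.~4.4 and 4.5, Cor.~4.7]{bbkl}; see also \cite{yamaguchi}. First,
$$H(J(\star);Q_n) = \F_2[x_0,\dots,x_n,x_{n+1}^2,x_{n+2}^2,\dots]/(x_a^{2^{n+1}} : a \geq 0).$$
Second, (\ref{ahss}) is an equality for each $T(i)$. By the K\"unneth theorem it is an equality for $T(\omega)$, and therefore for each wedge summand $T_\lambda$.

The first result shows that $W(s,t)$ has a basis of squarefree monomials in those $y_{a,j,i}$ for which
\begin{equation} \label{allowed}
j \leq \min(a,\ell), \quad \text{and} \quad j \neq s \text{ if } a>\ell.
\end{equation}
The square of each of these generators is another generator or zero. So $W(s,t)$ also has a length filtration, and
\begin{equation} \label{grW}
\gr W(s,t) = \bigotimes_{a \geq 0}\Lambda(V_a \otimes E)^{(a)}.
\end{equation}
Here $V_a$ has a basis indexed by the exponents in (\ref{allowed}). Its dimension is $a+1$ for $a \leq \ell$, and $\ell$ for $a>\ell$. Summing, we find
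\begin{equation} \label{sums}
\begin{split}
\sum_{a<r}2^a\dim F_a &= (r-1)2^r+1, \\
\sum_{a<r}2^a \dim V_a &= \min(\ell,r-1)2^r+1.
\end{split}
\end{equation}

\subsection{The type of $T_\lambda$}

\begin{lem} \label{coin lem} $L(\lambda)$ is a composition factor of $\bigotimes_a (\Lambda(E)^{\otimes d_a})^{(a)}$ if and only if $\sigma_r(\lambda) \leq \sum_{a<r}2^ad_a$ for all $r \geq 1$.
\end{lem}
\begin{proof} Necessity is Lemma \ref{carry lem}(a). For sufficiency, take $d_a$ coins of value $2^a$ for each $a$. We claim that all the gaps of $\lambda$ can be paid exactly with these coins.

Break the gaps into their binary terms, and pay the terms in increasing order. When a term $2^a$ is reached, the inequality for $r=a+1$ shows that the unspent coins of value at most $2^a$ total at least $2^a$. Taking these coins in decreasing order, one arrives at the sum $2^a$ exactly. This proves the claim.

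Each coin corresponds to a tensor factor $\Lambda(E)^{(a)}$. Select its summand $\Lambda^i(E)^{(a)}$ if the coin was spent on the $i$th gap, and $\Lambda^0(E)^{(a)}$ if it was not spent. The product of the selected summands has highest weight $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type thm}] Part (a) is Lemma \ref{coin lem} applied to $\gr B$, together with (\ref{sums}). Assume that the inequalities in (a) hold. In the same way, $eW(s,t) \neq 0$ if and only if $\sigma_r(\lambda) \leq (s+t-1)2^r+1$ for all $r$. The case $s=0$ gives the type $n$. We also get $eW(s,t)=0$ for all $s<t$ with $s+t \leq n$, so $eB$ is $A(n-1)$--free.
\end{proof}

\subsection{Specialization to $T_h(n)$}

From here through \S\ref{part 2}, $k=h$. We write $n' = \lfloor n/2 \rfloor$ and $m' = \lfloor m/2 \rfloor$. If $n' \geq 1$ and $r = h + \nu_2(n')+1$, then $r \leq N$ and
\begin{equation} \label{cut}
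\sigma_r(\lambda(n)) \geq \sum_{i=1}^{h-1}(2^r-2^i) + 2^{r-1} \geq (h-1)2^r+2.
\end{equation}

\begin{prop} \label{rank prop} (a) $T_h(n)$ has type $h$ for $n \geq 2$.

\noindent (b) The rank of $K(h+1)^*(T_h(n))$ is strictly increasing as $n$ runs through the integers of a fixed parity.
\end{prop}
\begin{proof} Each digit of $\lambda(n)$ has $\lambda^a_1 \leq \min(a+1,h)$. So (a) follows from Theorem \ref{type thm} and (\ref{cut}).

The rank in (b) is $[W(0,h+2):L(\lambda(n))]$. Apply Lemma \ref{carry lem}(b) to the levels $a<h$ of (\ref{grW}), one at a time. By (\ref{cauchy}) they contribute a nonzero factor which depends only on the parity of $n$.

The remaining levels have $\dim V_a = h+1, h+2, h+1, h+1, \dots$. Since $\bigotimes_a\Lambda(E)^{(a)}$ has the character of the symmetric algebra $S(E)$, they contribute $[C:L(\mu + n'\one)]$, where
$$C = S(E)^{\otimes (h+1)} \otimes \Lambda(E)^{(1)}, \qquad \mu = (2^{N-h}-1)\rho_{h-1}.$$
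Multiplication by the determinant of the first $h$ copies of $E$ embeds $C \otimes \det$ in $C$. Killing the first copy of $E$ and the exterior generators maps the cokernel onto $S(E)^{\otimes h}$. This last module contains a highest weight vector for every partition, namely a product of minors. Hence the multiplicity increases strictly with $n'$.
\end{proof}

\section{Proof of Theorem \ref{main thm}: part 1} \label{part 1}

Let $s<t$ with $s+t = h+1$, and write $W = W(s,t)$. Let $\phi$ act on the last tensor factor of $B$, and regard $\bar x$ as lying in that factor. Define
$$ D(z) = \phi(z)\prod_{0 \leq j \leq h,\ j \neq s}\bar x^{2^j}, \qquad \partial = e_mD: e_nW \ra e_mW.$$
This is defined on $W$ because $\phi$ is $A$--linear and preserves the residue filtration, and each factor $\bar x^{2^j}$ is a cycle in the associated graded algebra. The infinite sums are harmless, since $e_m$ kills all weights but one.

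\begin{lem} \label{cone lem} If $\partial$ is bijective, then $H^*(X_h(n,m))$ is $P^s_t$--acyclic. For $s=0$ the converse holds.
\end{lem}
\begin{proof} Note that $t \geq 2$. We have $R_i(u^{-1}) = u^{i(2^t-1)-1}$. By \S\ref{first steps sec}, for $z \in J_h(n)$,
$$ P^s_t(z \otimes u^{-1}) = P^s_t(z) \otimes u^{-1} + \sum_{i=1}^{2^s} e_m\left(\phi(R_{2^s-i}z)\,\bar x^{i(2^t-1)-1}\right).$$
The term $i=2^s$ is $e_mD(z)$.

Multiplication by $\bar x^d$ raises the residue filtration by at most the residue of $d$ modulo $2^s$. In the $i$th term this residue is $2^s-1$ if $i=2^s$, and $2^s-1-i$ otherwise. Give $J_h(m)$ the residue filtration, and give $J_h(n) \otimes u^{-1}$ the residue filtration raised by $2^s-1$. The associated graded complex of $H^*(X_h(n,m))$ is then the cone on a chain map which induces $\partial$. This proves the first claim. For $s=0$ the filtration is trivial, which proves the second.
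\end{proof}

Call $(n,m)$ \emph{balanced} if $m-n$ is even, $n',m' \geq 1$, $\alpha_2(m') = \alpha_2(n')+1$, and $\nu_2(m') = \nu_2(n')$.

\begin{prop} \label{balanced prop} If $H^*(X_h(n,m))$ is $Q_h$--acyclic, then $(n,m)$ is balanced.
\end{prop}
\begin{proof} Take $s=0$. Then $\partial$ is bijective, and it has degree $2^{h+1}-2$.

Let $W' \subset W$ be the subalgebra generated by all the $y_{a,j,i}$ except $x_{h,1},\dots,x_{h,h}$. Then $W$ is free over $W'$ on the squarefree monomials in these $h$ elements. Let $W''$ be the $W'$--span of those monomials with fewer than $h$ factors. Both $W'$ and $W''$ are preserved by $G$ and $D$, and $W/W'' \cong W' \otimes \det^{2^h}$.

The module $\gr W'$ has the form (\ref{grW}), with exponents $0,\dots,a$ at levels $a<h$ and exponents $1,\dots,h$ at levels $a \geq h$. At each level $a<N$ the number of exponents is at most $\lambda^a_1+1$. So Lemma \ref{carry lem}(b) applies one level at a time. By (\ref{cauchy}), the Poincar\'e series of $e_nW'$ is
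\begin{equation} \label{poincare}
q^{(2^h-1)(\epsilon + 2\alpha_2(n'))}\Pi(q), \qquad \epsilon = n-2n',
\end{equation}
where the nonzero polynomial $\Pi$ does not depend on $n$. Indeed, a digit $\rho_h$ in place of $\rho_{h-1}$ contributes a determinant, whose degree is $2^h-1$ at level $h-1$ and $2^{h+1}-2$ at higher levels.

Thus $\partial: e_nW' \ra e_mW'$ is an injection between spaces of equal dimension, hence a bijection. Comparing degrees in (\ref{poincare}) shows that $m-n$ is even and that $\alpha_2(m') = \alpha_2(n')+1$. In particular $m' \geq 1$.

Next, $e_n(W/W'')$ is zero if $n'=0$. Otherwise, since $\lambda(n) - 2^h\one = \lambda(n-2)$, its Poincar\'e series is $q^h$ times that of $e_{n-2}W'$. The map $e_n(W/W'') \ra e_m(W/W'')$ is onto and its target is nonzero. So $n' \geq 1$, and the map is bijective. Comparing degrees gives $\alpha_2(m'-1) = \alpha_2(n'-1)+1$. As $\alpha_2(l-1) = \alpha_2(l) + \nu_2(l)-1$ for $l \geq 1$, we get $\nu_2(m') = \nu_2(n')$.
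\end{proof}

\section{Proof of Theorem \ref{main thm}: part 2} \label{part 2}

Say that a set $\{b_0 < \dots < b_d\}$ \emph{interlaces} a set $\{a_1 < \dots < a_d\}$ if
$$ b_0 \leq a_1 < b_1 \leq a_2 < \dots \leq a_d < b_d.$$
We apply the same word to integers, using the positions of the ones in their binary expansions.

\begin{prop} \label{interlace prop} Let $(n,m)$ be balanced, and let $s<t$ with $s+t=h+1$. Then $\partial$ is bijective if and only if $m'$ interlaces $n'$.
\end{prop}

The following is a form of \cite[Lemma 6.4]{bbkl}.

\begin{lem} \label{binomial lem} If $\alpha_2(m') = \alpha_2(n')+1$, then $m'$ interlaces $n'$ if and only if $\binom{m'-n'-1}{n'}$ is odd.
\end{lem}

We first deduce the main theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{main thm}] By Lemma \ref{binomial lem} and Lucas' theorem, the numerical conditions in (a) and (b) say that $(n,m)$ is balanced and that $m'$ interlaces $n'$.

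Clearly (ii) implies (i). By Proposition \ref{balanced prop}, Lemma \ref{cone lem} and Proposition \ref{interlace prop}, (i) implies the numerical conditions. This also proves (c).

Now assume the numerical conditions. Then $H^*(X_h(n,m))$ is $P^s_t$--acyclic for $s+t=h+1$, by Proposition \ref{interlace prop} and Lemma \ref{cone lem}. By Proposition \ref{rank prop}(a) and Theorem \ref{type thm}, $T_h(n)$ and $T_h(m)$ have type $h$, and both ends of (\ref{ses}) are $A(h-1)$--free. So the middle term is also $P^s_t$--acyclic for $s+t \leq h$, and (ii) follows.

Finally, $X_h(n,m)$ has type greater than $h$ by (\ref{ahss}), and it is not $K(h+1)$--acyclic by Proposition \ref{rank prop}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{interlace prop}] The map $D$ raises the length filtration by at most $h$, and we compute the induced map on $\gr W$. Write $\Lambda_a = \Lambda(V_a \otimes E)$, and put
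$$r = h + \nu_2(n')+1, \qquad M = \bigotimes_{a<r}\Lambda_a^{(a)}.$$
Let $K$ and $K'$ be the sets of $a \geq r$ such that $2^a$ occurs in $2^{h-1}n$ and $2^{h-1}m$ respectively. Since the pair is balanced, $\lambda(n)$ and $\lambda(m)$ have the same digits below level $r$, and $|K'| = |K|+1$. Also $m'$ interlaces $n'$ exactly when $K'$ interlaces $K$.

\smallskip
\noindent\emph{Step 1: the idempotents.} Let $\lambda$ be $\lambda(n)$ or $\lambda(m)$. For $a<h$ and for $r \leq a<N$, the module $\Lambda_a$ splits at $\lambda^a$ by Lemma \ref{block lem}(a), and $\dim V_a \leq \lambda_1^a+1$. The digits at the levels $h \leq a<r$ make up the partition
$$(2^{r-h}-1)\rho_{h-1} + 2^{r-h-1}\one,$$
to which Lemma \ref{block lem}(b) applies. Hence $M$ splits at $\lambda^{<r}$, by Lemma \ref{carry lem}(b).

By (\ref{sums}) and (\ref{cut}), the weights of $M$ have entries at most $h2^r+1 < \sigma_r(\lambda)+2^r$. So Lemma \ref{carry lem}(b) also shows that $\gr W$ splits at $\lambda$. Its isotypic summand is the tensor product of those of $M$ and of the $\Lambda_a$ with $a \geq r$.

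By the choice made in \S\ref{maps sec}, the idempotent $e_n$ or $e_m$ therefore acts on $\gr W$ as $\pi \otimes \bigotimes_{a \geq r}\pi_a$. Here $\pi_a$ projects $\Lambda_a$ onto the $\omega^a$ weight space of its isotypic summand, and kills the other weight spaces. The idempotent $\pi$ of $M$ is supported on a single weight space, and it is the same for $n$ and for $m$.

\smallskip
\noindent\emph{Step 2: their images.} Let $r \leq a<N$, so that $V = V_a$ has dimension $h$. Let $U_a$ and $U_a'$ be the images of $\pi_a$ when the digit is $\rho_{h-1}$ and $\rho_h$ respectively. Let $w_a = \prod_{j \neq s}y_{a,j,h}$ be the product of all $h$ generators of level $a$ in the last row. We claim that $U_a' = U_aw_a$.

Both sides are $GL(V)$--submodules of the weight space
$$\Lambda^{h-1}V \otimes \dots \otimes \Lambda^1V \otimes \Lambda^hV$$
of $\Lambda_a$. By (\ref{cauchy}) both have character $s_{\rho_h}(V)$, so both are simple with highest weight $\rho_h$. This weight of $GL(V)$ occurs only once in the displayed module, and the claim follows.

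Put $U = \bigotimes_{r \leq a<N}U_a$, which involves only the first $h-1$ rows, and put $w_K = \prod_{a \in K}w_a$. We have shown that
\begin{equation} \label{images}
e_n\gr W = \pi M \otimes Uw_K, \qquad e_m \gr W = \pi M \otimes Uw_{K'}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the map.} The operator $\gr D$ changes only the last row, and it treats each exponent $j$ separately. Fix $j \neq s$, and abbreviate $y_{a,j,h}$ to $y_a$, where $a \geq j$. Then $\phi(y_a) = \sum_{b \leq a}y_b$ and $\bar x^{2^j} = \sum_b y_b$. In an exterior algebra we may subtract each of these sums from the next. For $a_1 < \dots < a_d$ this gives
$$ \phi(y_{a_1}\cdots y_{a_d})\,\bar x^{2^j} = \Big(\sum_{b \leq a_1}y_b\Big)\Big(\sum_{a_1<b \leq a_2}y_b\Big)\cdots\Big(\sum_{b>a_d}y_b\Big).$$
This is the sum of the monomials whose sets of levels interlace $\{a_1,\dots,a_d\}$. On the exponent $s$, which occurs only at levels below $r$, the operator is just $\phi$. It sends a monomial to itself plus monomials of smaller weight.

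Now take $z \in \pi M$ and $v \in U$, and consider a monomial of $z \otimes vw_K$. In its last row, each exponent $j \neq s$ occurs at a set of levels $S_j \cup K$, with $S_j$ below $r$. A monomial of its image under $\gr D$ is killed by the $\pi_a$ unless each of these sets has been replaced by a set $S_j' \cup K'$, with $S_j'$ below $r$.

In that case $|S_j'| = |S_j|$. By interlacing, each element of $S_j'$ is at most the corresponding element of $S_j$. So no exponent gains weight in $M$. Since $\pi$ is supported on one weight, the monomial is killed unless its part in $M$ is unchanged. Finally, $S_j \cup K'$ interlaces $S_j \cup K$ exactly when $K'$ interlaces $K$. Therefore
$$ (\gr \partial)(z \otimes vw_K) = \begin{cases} z \otimes vw_{K'} & \text{if $K'$ interlaces $K$,} \\ 0 & \text{otherwise.} \end{cases}$$

In the first case $\gr\partial$ is bijective by (\ref{images}), and so is $\partial$. In the second case, let $d$ be the least length occurring in $e_n\gr W$, which is nonzero by Proposition \ref{rank prop}(a) and Lemma \ref{coin lem}. By (\ref{images}), the least length in $e_m\gr W$ is $d+h$. So $\partial$ kills the $d$th stage of $e_nW$, and is not injective.
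\end{proof}

\begin{proof}[Proof of Lemma \ref{binomial lem}] Let $n'$ have its ones at positions $a_1< \dots <a_d$. Put $a_0=-1$ and $a_{d+1} = \infty$. By Lucas' theorem, the coefficient is odd exactly when $m' = 2n'+1+l$ for some $l \geq 0$ with no binary term in common with $n'$.

Such an $l$ is a sum $l_0 + \dots + l_d$, where $l_i$ has its ones strictly between $a_i$ and $a_{i+1}$. Then
$$ 2n'+1+l = \sum_{i=0}^d (2^{a_i+1}+l_i).$$
The $i$th summand is nonzero and has its ones in the interval $(a_i,a_{i+1}]$. It can be made equal to $2^b$ for any $b$ in that interval. The intervals are disjoint, so the sums with exactly $d+1$ ones are the integers that interlace $n'$.
\end{proof}

\section{Application: small $A(n)$--free complexes} \label{small sec}

We prove Theorem \ref{small thm}, taking
$$ Z(n) = T_\lambda, \qquad \lambda = (p-1)\sum_{a=1}^{n+1}p^a\rho_a.$$
This partition has $n+1$ nonzero parts.

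\subsection{The prime 2}

Here $\sigma_r(\lambda) = (r-2)2^r+2$ for $r \leq n+2$, and $\sigma_r(\lambda)$ is constant from then on. So part (a) is a case of Theorem \ref{type thm}.

By Lemma \ref{carry lem}(b) and (\ref{cauchy}), the Poincar\'e series of $Z(n)$ is the product of the $s_{\rho_a}(F_a)$ for $1 \leq a \leq n+1$. Weyl's formula gives
$$ s_{\rho_a}(F_a) = \prod_{0 \leq i<j \leq a}(q^{2^i}+q^{2^j}).$$
Up to a power of $q$, this is the Poincar\'e series of $A(a-1)$, which proves (b).

The substitution $(i,j) \mapsto (i+1,j+1)$ in this product shows that $A(a)$ is at least twice as wide as $A(a-1)$. Summing a geometric series gives (c).

\subsection{Odd primes}

Now let $T(i)$ be the $2i$--dual of the $p$--local Snaith summand $D_i$ of $\Omega^2S^3$. When $p$ divides $i$, as it does each part of $\lambda$, this is a dual Brown--Gitler spectrum \cite{cohen, hk}. By \cite[III]{clm}, the sum of the $H^*(T(i))$ is the primitively generated Hopf algebra
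$$ J(\star) = \Lambda[x_0,x_1,\dots] \otimes \F_p[z_1,z_2,\dots],$$
with $x_a$ and $z_a$ of weight $p^a$ and of degrees 1 and 2.

The primitives of weight $p^a$ form an $A$--module $F_a$ with basis $x_a, z_a, z_{a-1}^p, \dots, z_1^{p^{a-1}}$. Up to sign, the operations $\beta, P^1, P^p, \dots$ carry each of these to the next. So $F_a$ is a truncation of the free unstable module on a class of degree 1. Let $F_a^+$ be its even part.

The construction of \S\ref{realization sec} applies to $B = J(\star)^{\otimes k}$, with $g_{li}^{p^a}$ in place of $g_{li}^{2^a}$. We take $\omega=\lambda$, and pad $\lambda$ with zeros so that $k \geq |\lambda|$. This defines $Z(n)$, with cohomology $eB$. Filtering by products of primitives gives
$$ \gr B = \bigotimes_a \bar S(F_a \otimes E)^{(a)},$$
where $\bar S$ denotes the free graded commutative algebra modulo $p$th powers. This filtration is stable under both $A$ and $G$.

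The weights of $\bar S(F_a \otimes E)$ have entries at most $a(p-1)+1 = \lambda^a_1+1$ for $a \leq n+1$. Lemmas \ref{carry lem}(b) and \ref{block lem}(a) therefore give an isomorphism of $A$--modules
$$ e\gr B \cong M_1 \otimes \dots \otimes M_{n+1}, \qquad M_a = \Hom_G(L(\lambda^a), \bar S(F_a \otimes E)).$$

\smallskip
\noindent\emph{Size.} Let $d = |\lambda^a|$. By Lemma \ref{block lem}(a), $L(\lambda^a)$ is a summand of $E^{\otimes d}$ with character $s_{\lambda^a}$. So $M_a$ is cut out of the multilinear weight space $F_a^{\otimes d}$ by the corresponding idempotent of $\F_p[\Sigma_d]$. Its character is the super Schur function of $\lambda^a$.

Use variables $\zeta_0,\dots,\zeta_{a-1}$ for $F_a^+$ and $\eta$ for $x_a$. Since $\lambda^a$ has exactly $a$ nonzero parts, Pieri's rule and Weyl's formula show that this character is
\begin{equation} \label{super}
\prod_i(\zeta_i+\eta)\cdot s_{\lambda^a-(1^a)}(\zeta) = \prod_i \zeta_i^{p-2}(\zeta_i+\eta)\prod_{i<j}\frac{\zeta_i^p-\zeta_j^p}{\zeta_i-\zeta_j}.
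\end{equation}
Setting $\eta = q$ and $\zeta_i = q^{2p^i}$ gives the Poincar\'e series of $A(a-1)$, up to a shift. This proves (b). Shifting indices as before shows that $A(a)$ is at least $p$ times as wide as $A(a-1)$, and (c) follows.

\smallskip
\noindent\emph{Type.} We have $Q_\ell x_a = \pm z_{a-\ell}^{p^\ell}$ for $a>\ell$, and $Q_\ell$ kills the other generators. Hence
$$H(J(\star);Q_\ell) = \Lambda[x_0,\dots,x_\ell] \otimes \F_p[z_1,z_2,\dots]/(z_a^{p^\ell}).$$
So $\gr H(B;Q_\ell)$ agrees with $\gr B$ at the levels $a \leq \ell$, while at level $\ell+1$ its weights have entries at most $\ell(p-1)$.

If $\ell \leq n$, this bound is less than $\lambda_1^{\ell+1}$. Lemma \ref{carry lem}(b) at the lower levels, followed by Lemma \ref{carry lem}(a), shows that $eB$ is $Q_\ell$--acyclic. If $\ell = n+1$, Lemma \ref{carry lem}(b) shows instead that $eH(B;Q_\ell)$ has the same dimension as $eB$. By Yamaguchi's calculation \cite[Lemmas 2.1 and 2.2]{yamaguchi}, (\ref{ahss}) is an equality for each $T(i)$, and hence for $Z(n)$. So $Z(n)$ has type $n+1$.

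\smallskip
\noindent\emph{Freeness.} A finite $A(n)$--module is free if it is $Q_\ell$--acyclic for $\ell \leq n$ and free over $\F_p[P^s_t]/(P^s_t)^p$ for all $s<t$ with $s+t \leq n$ \cite{mw}. It remains to check the second condition, and it suffices to do so on $e\gr B$.

Give $z_{a-j}^{p^j}$ the exponent $j$, give $x_a$ the exponent 0, and grade $\bigotimes M_a$ by total exponent. Let $\theta$ be the derivation which agrees with $P^s_t$ on each $F_a$. It changes the exponent of one factor from $s$ to $s+t$. Every other term in the Cartan formula for $P^s_t$ raises the exponents of at least two factors by $t$. So $\theta$ is the leading term of $P^s_t$, and the rank of $(P^s_t)^{p-1}$ is at least that of $\theta^{p-1}$. As $\theta$ is a derivation, it is now enough to show that $M_{n+1}$ is free over $\F_p[\theta]/(\theta^p)$.

Put $F = F_{n+1}^+$. Then $\theta$ acts on $M_{n+1}$ as a root vector of $GL(F)$. As a $GL(F)$--module, $M_{n+1}$ is a summand of a sum of tensor powers of $F$, so it is tilting. By (\ref{super}) it has the character of the tilting module $\Lambda(F) \otimes \det^{p-2} \otimes \operatorname{St}$, where $\operatorname{St}$ is the Steinberg module. Tilting modules with equal characters are isomorphic \cite[II.E]{jantzen}. Hence $M_{n+1}$, like $\operatorname{St}$, is projective over the first Frobenius kernel of $GL(F)$, and so it is free over $\F_p[\theta]/(\theta^p)$. This completes the proof of Theorem \ref{small thm}. \qed

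\end{document}
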